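\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbf A}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Norm}{Norm}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Four norms and the non-$n$-th powers]{Four norms suffice to show that
the non-$n$-th powers of a number field are diophantine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
That the non-$n$-th powers of a number field form a diophantine set was proved
by Poonen for $n=2$ and by Colliot-Th\'el\`ene and Van Geel in general. Their
proofs depend on theorems about the Brauer--Manin obstruction, and later ones
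on existential definitions of semilocal rings. We give a short proof that needs
only the standard properties of the Hilbert symbol and two weak forms of
Chebotarev's theorem. A fixed element which is not a product of three norms
becomes a product of four as soon as the fourth field is independent of the
first three. We let this fourth field vary.
\end{abstract}

\maketitle

\section{Introduction}

A subset $D$ of a field $k$ is \emph{diophantine} if there is a finite system
of polynomial equations over $k$, in variables $u,x_1,\dots,x_m$, such that $D$
is the set of $u\in k$ for which the system has a solution
$(x_1,\dots,x_m)\in k^m$. In geometric terms, $D=f(Z(k))$ for a morphism
$f:Z\to\A^1_k$ from a $k$-variety $Z$, which may be reducible. The class of
these sets contains $k^\times$ and is closed under finite unions, finite
intersections and polynomial images. This note gives a new proof of the
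following result (Theorem \ref{main}):

\medskip
{\it If $k$ is a number field and $n$ a positive integer, then
$k^\times\setminus k^{\times n}$ is diophantine.}
\medskip

Poonen \cite{P} proved this when $n$ is a power of $2$. He twists a Ch\^atelet
surface violating the Hasse principle by a parameter $u$, shows that only
finitely many twists have a Brauer--Manin obstruction, and uses the fact that
this obstruction is the only one for such surfaces. V\'arilly-Alvarado and
Viray \cite{VAV} treated all $n$ under Schinzel's hypothesis.
Colliot-Th\'el\`ene and Van Geel \cite{CTVG} removed the hypothesis by passing
to symmetric powers and applying a local-global theorem for zero-cycles on
pencils of Severi--Brauer varieties.

A second method begins with Koenigsmann's treatment \cite{K} of the non-squares
of $\Q$, which Eisentr\"ager and Morrison \cite{EM} extended to global fields
of characteristic not $2$. It gives the theorem for all $n$, as a consequence
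of more general statements, in the work of Dittmann \cite{D} on polynomials
without roots, of Morrison \cite{M} on non-norms, and of Hu \cite{Hu} on
non-split algebras. These proofs first define semilocal subrings of $k$
existentially, uniformly in a central simple algebra, and then use these rings
to test a local condition at a variable place. The theorem also follows from
the much deeper diophantine definition of $\Z$ in $k$, which Bhargava and
Burungale \cite{BB} obtain for totally real $k$ and, by way of the $abc$
conjecture, for all $k$.

We keep Poonen's plan of deforming an equation without solutions, but we apply
it to a much simpler equation. One reduces to the case where $n=p$ is prime and
$k$ contains the $p$-th roots of unity. Let $N_c\subset k^\times$ be the group
of norms from $k(c^{1/p})$. For suitable constants $a,b,t\in k^\times$, we
consider the visibly diophantine condition
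\begin{equation}\label{cond}
t\in N_a\,N_b\,N_{ab}\,N_{au}
\end{equation}
on $u\in k^\times$. We show that it fails when $u$ is a $p$-th power, and that
it holds whenever $u$ lies outside the $p^2$ classes $a^ib^jk^{\times p}$
(Proposition \ref{key}). Each of these classes is diophantine, and the theorem
follows. No local condition on $u$ is left over, so we do not even need to know
that a valuation ring of $k$ is diophantine.

Products of norm groups are a classical subject. For $p=2$, the fact that
$N_aN_bN_{ab}$ can differ from $k^\times$ goes back to Serre and Tate
\cite[Exercise 5]{CF}; see also \cite[Prop.~5.1]{CT}. Extending work of
H\"urlimann \cite{H}, Bayer-Fluckiger, Lee and Parimala \cite{BLP} determined
the obstruction to the Hasse principle for any product of norms in which one of
the fields is cyclic. They showed in particular that it vanishes for four
distinct quadratic fields. Proposition \ref{key} is a simple instance of that
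theory, and our sets of places $S_c$ are the complements of the sets $\Sigma_i$
of \cite[\S 5]{BLP}. We prove the proposition directly, using none of these
results. A fixed Brauer class ramified at two places, which forces two sets of
places to meet, also appears in \cite[\S 6.2]{Hu}. What seems to be new here is
the use of \eqref{cond}, with its variable fourth field, to recognize
non-powers.

Section \ref{alg} contains two formal lemmas. The substance of the proof is in
Section \ref{arith}, and Section \ref{thm} concludes.

\bigskip
\noindent{\bf Reminders and notation}
\medskip

Let $p$ be a prime and $F$ a number field containing a fixed primitive $p$-th
root of unity $\zeta$. Elements of $F^\times$ are called \emph{independent} if
their classes in the $\Z/p$-vector space $F^\times/F^{\times p}$ are linearly
independent. Places may be archimedean. For $a,x\in F^\times$ and a place $w$
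of $F$, we write
\[
(a,x)_w\in \tfrac1p\Z/\Z\simeq\Z/p
\]
for the invariant at $w$ of the cyclic algebra $(a,x)_\zeta$. This is the
Hilbert symbol, written additively; it is bilinear. We use the following
textbook facts, in which $a\in F^\times$ is fixed.

\begin{itemize}
\item[(A)] An element $x\in F^\times$ is a norm from $F(a^{1/p})$ if and only
if $(a,x)_w=0$ for all $w$.

\item[(B)] A family $(n_w)_w$ of elements of $\Z/p$ is of the form
$((a,x)_w)_w$ for some $x\in F^\times$ if and only if almost all $n_w$ are
zero, $\sum_w n_w=0$, and $n_w=0$ whenever $a\in F_w^{\times p}$.

\item[(C)] For a finite extension $E/F$, an element $y\in E^\times$ and a place
$v$ of $F$, one has $(a,\Norm_{E/F}\,y)_v=\sum_{w\mid v}(a,y)_w$.

\item[(D)] If $a\notin F^{\times p}$, then $a\notin F_w^{\times p}$ for some
place $w$. In every number field, infinitely many prime numbers split
completely.
\end{itemize}

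With $K=F(a^{1/p})$ and $K_w=F_w(a^{1/p})$, facts (A) and (B) restate the exact
sequence
\[
0\to\Br(K/F)\to\bigoplus_w\Br(K_w/F_w)\to\Q/\Z
\]
given by the Brauer--Hasse--Noether theorem \cite[Thm.~8.1.17]{NSW} for $F$ and
$K$, through the isomorphism $F^\times/\Norm_{K/F}K^\times\simeq\Br(K/F)$,
$x\mapsto(a,x)_\zeta$ \cite[Cor.~4.7.4]{GS}. Fact (C) is the projection formula
\cite[Prop.~3.4.10]{GS}, since corestriction preserves local invariants
\cite[Cor.~7.1.4]{NSW}. Both parts of (D) are special cases of Chebotarev's
theorem \cite[Ch.~VII, Thm.~13.4]{N}.

\section{Algebra}\label{alg}

\begin{lem}\label{normform}
Let $p$ be a prime and $k$ a number field containing the $p$-th roots of unity.
There is a polynomial $\Phi\in\Z[C,X_0,\dots,X_{p-1}]$ such that, for every
$c\in k^\times$, the set of nonzero values $\Phi(c,\xi)$, $\xi\in k^p$, is the
group
\[
N_c=\Norm_{k(c^{1/p})/k}\bigl(k(c^{1/p})^\times\bigr).
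\]
\end{lem}

\begin{proof}
Let $\Phi$ be the determinant of multiplication by $\sum_i X_iT^i$ modulo
$T^p-C$, in the basis $1,T,\dots,T^{p-1}$. Then $\Phi(c,\cdot)$ is the norm
form of the algebra $k[T]/(T^p-c)$. If $c\notin k^{\times p}$, this algebra is
the field $k(c^{1/p})$. Otherwise it is a product of $p$ copies of $k$, and
both sets in the statement equal $k^\times$.
\end{proof}

Put $D_n(k)=k^\times\setminus k^{\times n}$. The next reductions are those of
\cite[Cor.~1.2]{P} and \cite[\S 5]{VAV}. We include the proof.

\begin{lem}\label{reduction}
Let $k$ be a number field.

{\rm (i)} If $D_m(k)$ and $D_n(k)$ are diophantine, so is $D_{mn}(k)$.

{\rm (ii)} Let $p$ be a prime and $k'=k(\mu_p)$. If $D_p(k')$ is diophantine
over $k'$, then $D_p(k)$ is diophantine over $k$.
\end{lem}

\begin{proof}
(i) For $y,z\in k^\times$, one has $y^m=z^{mn}$ if and only if $y=\eta z^n$ for
some $\eta$ in the finite group $\mu_m(k)$. Therefore
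\[
D_{mn}(k)=D_m(k)\ \cup\
\Bigl\{\,y^m \;:\; y\in\bigcap_{\eta\in\mu_m(k)}\eta\,D_n(k)\Bigr\}.
\]

(ii) The degree $d=[k':k]$ is prime to $p$. If $u\in k^\times$ equals $y^p$
with $y\in k'$, then $u^d=(\Norm_{k'/k}\,y)^p$, whence $u\in k^{\times p}$.
Thus $D_p(k)=k\cap D_p(k')$. Take a system defining $D_p(k')$, let $u$ range
over $k$, and expand the other variables and the equations in a basis of $k'$
over $k$. The resulting system defines $D_p(k)$.
\end{proof}

\section{Arithmetic}\label{arith}

In this section $p$ is a prime and $k$ is a number field containing a fixed
primitive $p$-th root of unity.

\begin{lem}\label{ab}
There are independent elements $a,b\in k^\times$ such that, for every place $v$
of $k$, the element $a$ is a $p$-th power in at least one of the fields
$k_v(b^{1/p})$ and $k_v((ab)^{1/p})$.
\end{lem}

\begin{proof}
Let $a\ne p$ be a prime number unramified in $k$. By (D), there is a prime
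number $b\nmid pa$ that splits completely in $k(a^{1/p},\mu_{p^3a})$. As $a$
and $b$ are distinct primes unramified in $k$, their valuations show that they
are independent. We have $b>0$ and $b\equiv1\pmod{p^3a}$, so $b$ is a $p$-th
power in $\R$ and, by Hensel's lemma, in $\Q_p$ and $\Q_a$.

If $a$ or $b$ is a $p$-th power in $k_v$, then $a$ is a $p$-th power in
$k_v((ab)^{1/p})$. This covers the archimedean places and those dividing $pa$,
where $b\in k_v^{\times p}$, and also those dividing $b$, where
$a\in k_v^{\times p}$. In the remaining case, therefore, $v$ is finite and
$p,a,b$ are units at $v$. Then $k_v(a^{1/p})$ and $k_v(b^{1/p})$ are both
unramified of degree $p$ over $k_v$, so they coincide.
\end{proof}

Fix such $a$ and $b$. For a set $S$ of places of a number field, let
$\Delta(S)$ be the group of finite formal sums $\sum_{v\in S}n_v[v]$ with
$n_v\in\Z/p$ and $\sum_v n_v=0$. For $x\in k^\times$ put
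\[
\partial x=\sum_v\,(a,x)_v\,[v].
\]
The map $\partial$ is a homomorphism, and by (A) \emph{its kernel is $N_a$}.
For $c\in k^\times$ put
\[
S_c=\{\,v \;:\; a\text{ is not a $p$-th power in }k_v(c^{1/p})\,\}.
\]
Lemma \ref{ab} says that
\begin{equation}\label{disjoint}
S_b\cap S_{ab}=\emptyset.
\end{equation}

\begin{lem}\label{image}
Let $c,c'\in k^\times$.

{\rm (i)} One has $\partial(N_c)=\Delta(S_c)$.

{\rm (ii)} If $a$ is not in the subgroup generated by $c$, $c'$ and
$k^{\times p}$, then $S_c\cap S_{c'}\neq\emptyset$.
\end{lem}

\begin{proof}
(i) Let $E=k(c^{1/p})$. Every completion of $E$ above $v$ is $k_v$-isomorphic
to $k_v(c^{1/p})$. Hence the set $S'$ of places $w$ of $E$ with
$a\notin E_w^{\times p}$ is the set of all places above $S_c$. By (B) applied
to $E$, the sums $\sum_w(a,y)_w[w]$ with $y\in E^\times$ are exactly the
elements of $\Delta(S')$. By (C), the map $\Delta(S')\to\Delta(S_c)$ that
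replaces each place by the place of $k$ below it sends this sum to
$\partial(\Norm_{E/k}\,y)$. This map is onto, because $S'\to S_c$ is onto.

(ii) By Kummer theory, $a$ is not a $p$-th power in
$L=k(c^{1/p},{c'}^{1/p})$. By (D), it is not a $p$-th power in some completion
$L_w$. Let $v$ be the place of $k$ below $w$. The field $L_w$ contains
$k_v(c^{1/p})$ and $k_v({c'}^{1/p})$, so $v\in S_c\cap S_{c'}$.
\end{proof}

Let $\Gamma$ be the subgroup of $k^\times$ generated by $a$, $b$ and
$k^{\times p}$.

\begin{prop}\label{key}
There is an element $t\in k^\times$ such that:

{\rm (i)} $t\notin N_aN_bN_{ab}$;

{\rm (ii)} $t\in N_aN_bN_{ab}N_c$ for every $c\in k^\times\setminus\Gamma$.
\end{prop}

\begin{proof}
Lemma \ref{image}(ii), with $c=c'=b$ and then with $c=c'=ab$, gives places
$v_1\in S_b$ and $v_2\in S_{ab}$. Since $a$ is a $p$-th power neither in
$k_{v_1}$ nor in $k_{v_2}$, fact (B) gives $t\in k^\times$ with
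\[
\partial t=[v_1]-[v_2].
\]

(i) Suppose that $t\in N_aN_bN_{ab}$. By Lemma \ref{image}(i), we can write
$[v_1]-[v_2]=\delta+\delta'$ with $\delta\in\Delta(S_b)$ and
$\delta'\in\Delta(S_{ab})$. By \eqref{disjoint}, this forces $\delta=[v_1]$.
But the coefficients of $\delta$ have sum zero, a contradiction.

(ii) Since $c\notin\Gamma$, the elements $a,b,c$ are independent, and so are
$a,ab,c$. Lemma \ref{image}(ii) gives places $v_1'\in S_b\cap S_c$ and
$v_2'\in S_{ab}\cap S_c$. Then
\[
\partial t=\bigl([v_1]-[v_1']\bigr)+\bigl([v_1']-[v_2']\bigr)
+\bigl([v_2']-[v_2]\bigr)
\]
lies in $\Delta(S_b)+\Delta(S_c)+\Delta(S_{ab})$, which equals
$\partial(N_bN_cN_{ab})$ by Lemma \ref{image}(i). As the kernel of $\partial$
is $N_a$, we get $t\in N_aN_bN_{ab}N_c$.
\end{proof}

\section{The theorem}\label{thm}

\begin{theo}\label{main}
For every number field $k$ and every integer $n\geq1$, there are an affine
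$k$-variety $Z$ and a $k$-morphism $f:Z\to\A^1_k$ with
$f(Z(k))=k^\times\setminus k^{\times n}$. In other words, the non-$n$-th powers
of $k$ form a diophantine set.
\end{theo}

\begin{proof}
For $n=1$ the set is empty. By Lemma \ref{reduction}, we may assume that $n=p$
is prime and that $k$ contains the $p$-th roots of unity. Take $a$, $b$,
$\Gamma$ and $t$ as in Section \ref{arith}. Let $D$ be the diophantine set of
those $u\in k^\times$ for which the equation
\[
\Phi(a,\xi_1)\,\Phi(b,\xi_2)\,\Phi(ab,\xi_3)\,\Phi(au,\xi_4)=t
\]
has a solution $\xi_1,\dots,\xi_4\in k^p$. Since $t\neq0$, Lemma \ref{normform}
shows that $u\in D$ if and only if $t\in N_aN_bN_{ab}N_{au}$.

If $u\in k^{\times p}$, then $N_{au}=N_a$, so $u\notin D$ by Proposition
\ref{key}(i). If $u\notin\Gamma$, then $au\notin\Gamma$, so $u\in D$ by
Proposition \ref{key}(ii). As $a$ and $b$ are independent, it follows that
\[
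k^\times\setminus k^{\times p}\;=\;D\ \cup
\bigcup_{\substack{0\le i,j<p\\ (i,j)\ne(0,0)}}a^ib^j\,k^{\times p}.
\]
The right-hand side is a finite union of diophantine sets.
\end{proof}

\begin{rema}
Let $k=\Q$ and $p=2$. The pair $a=13$, $b=17$ has the property of Lemma
\ref{ab}, because $17$ is a square in $\R$, $\Q_2$ and $\Q_{13}$, and $13$ is a
square in $\Q_{17}$. One may take $v_1=13$, $v_2=5$ and $t=5$; Proposition
\ref{key}(i) is then the numerical example of \cite[\S 5]{CT}. Thus a nonzero
rational number $u$ is a non-square if and only if one of $13u$, $17u$, $221u$
is a square or the equation
\[
(x_1^2-13y_1^2)(x_2^2-17y_2^2)(x_3^2-221y_3^2)(x_4^2-13u\,y_4^2)=5
\]
has a rational solution.
\end{rema}

\end{document}
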